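\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Imax}{I_{\max}}
\begin{document}
\title{Cosmic-Ray Anisotropy from the Gamma-Ray Sky: Sharp Limits on the Positron Dipole from Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How anisotropic can cosmic-ray positrons be if dark matter makes them? The answer decides whether a measured dipole would point to pulsars. Existing limits rest on simulated halos, or on one pointlike clump in a uniform and isotropic diffusive medium. I show that the gamma-ray sky answers the question for every steady dark matter distribution and every injection spectrum. For uniform isotropic transport, diffusive or not, the lepton dipole equals a dipole of the prompt gamma-ray map with weights between zero and one. With a diffusion tensor of any fixed anisotropy, a finite halo and stratified losses, it obeys $\Delta\le\frac32(Y_e/Y_\gamma)\Imax/\Phi$. Here $Y_e/Y_\gamma$ is the number of leptons per photon, $\Imax$ is the peak gamma-ray brightness of the dark matter and $\Phi$ is the measured lepton intensity. The constant $3/2$ is optimal, and no propagation parameter appears. I also bound the effects of energy-dependent anisotropy, of clump motion and of a bubble around the Sun. The last grows at most as the $2/3$ power of the diffusion contrast, and this exponent is optimal. For annihilation to $e^+e^-$ at a TeV or above, dark matter that nowhere outshines the isotropic gamma-ray background gives a positron dipole above 16 GeV of at most about $10^{-3}$, fourteen times below the AMS-02 limit.
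\end{abstract}

\section{Introduction}
Cosmic-ray positrons above 10 GeV are more abundant than secondary production in the Galaxy predicts \cite{pamela,ams}. The extra particles could come from pulsars, or from the annihilation or decay of dark matter, and both can fit the spectrum. Profumo's review \cite{review} singles out an anisotropy in the arrival directions as the signature that would establish pulsars (see also \cite{hbs,lindenprofumo}). Such a test needs an upper limit on what dark matter can do. The question I address is therefore: how large a dipole can dark matter produce, if we do not know how it is distributed?

Dipoles from dark matter clumps were computed in Ref.~\cite{cernuda}, and Ref.~\cite{brun} found that a clump able to supply the excess would usually be visible in gamma rays. Borriello, Maccione and Cuoco \cite{borriello} obtained an upper envelope for the dipole from Monte Carlo realizations of halo substructure. The closest earlier result is that of Profumo \cite{profumo14}, who argued that a clump with a detectable dipole must be a bright gamma-ray point source. That argument assumes:
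\begin{enumerate}
\item One pointlike clump, which injects monochromatic pairs and supplies the observed excess;
\item Uniform and isotropic diffusion;
\item A clump far enough away for diffusion to apply, and which does not contain the Sun.
\end{enumerate}
Ref.~\cite{profumo14} lists the last two as open caveats. Its lower bound on the gamma-ray flux scales as $1/\Delta$, and so weakens as the dipole grows.\footnote{That bound refers to a single lepton energy, and its normalization should not be compared directly with mine. In the arXiv version, Eq.~(2.2) has $2d/\lambda$ where the Gaussian of Eq.~(2.5) gives $d/2\lambda$, and Eq.~(2.12) is about nine times Eq.~(2.8). Both differences raise the quoted flux.}

The idea of using unavoidable bremsstrahlung photons against a positron source comes from Refs.~\cite{bbb,profumo14}. What I add is that the lepton \emph{current}, integrated over energy, is fixed by a conservation law. This removes assumptions (i) and (iii), allows anisotropic and stratified diffusion, and gives bounds that are linear in $\Delta$ and optimal. It also shows that assumption (ii) cannot be dropped altogether. I discuss in turn the basic identity, the Galactic halo and its ordered field, the Local Bubble, moving clumps, and the data.

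\section{The lepton dipole and the gamma-ray sky}
Place the Sun at the origin, and let $q(\y)\ge0$ be the steady rate of annihilations or decays per unit volume at $\y=r\n$, $|\n|=1$. The function $q$ is arbitrary and may contain pointlike clumps. On average each event emits, isotropically and on the spot, $Y_e$ leptons above a threshold $E_0$ and $Y_\gamma$ photons in a chosen band. The leptons counted may be positrons only or both charges, with any spectrum. In a band where the Galaxy is transparent, the prompt intensity, flux and peak brightness are
\begin{equation}
I_\gamma(\n)=\frac{Y_\gamma}{4\pi}\int_0^\infty q(r\n)\,dr,\qquad F_\gamma=\int I_\gamma\,d\Omega,\qquad \Imax=\sup_\n I_\gamma .
\end{equation}
Secondary photons only add to these.

Let $\Phi$ be the measured lepton intensity above $E_0$, from all sources and averaged over directions. Let $I_e(\n)$ be the intensity above $E_0$ of dark matter leptons arriving from $\n$, and $\mathbf J$ their number current. The dark matter contribution to the dipole is
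\begin{equation}
\Del=\frac{3}{4\pi\Phi}\int \n\,I_e\,d\Omega=-\frac{3\,\mathbf J}{4\pi\Phi},\qquad \Delta=|\Del| .
\end{equation}
This involves no diffusion approximation. I work in the frame of the scattering medium and neglect the heliosphere.

Suppose that a source at $\y$, injecting one lepton above $E_0$ per unit time, produces a current $\mathbf j$ at the Sun. Define its \emph{response} by $\W(\y)=-4\pi r^2\mathbf j$, so that free streaming has $\W=\n$. Superposition gives
\begin{equation}\label{master}
\Del=\frac{3\A}{4\pi}\int I_\gamma(\n)\,\langle\W\rangle_\n\,d\Omega,\qquad \A\equiv\frac{Y_e}{Y_\gamma\Phi},
\end{equation}
where $\langle\cdot\rangle_\n$ is the average along the line of sight with weight $q\,dr$. It remains to control $\W$.

\medskip\noindent{\bf Result 1.} {\em Suppose that transport is spherically symmetric about each source, as it is in any uniform isotropic medium, and that leptons do not gain energy. Then}
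\begin{equation}\label{identity}
\Del=\frac{3\A}{4\pi}\int w(\n)\,\n\,I_\gamma(\n)\,d\Omega\qquad\text{with}\quad 0\le w(\n)\le1,
\end{equation}
{\em and consequently}
\begin{equation}\label{iso}
\Delta\le\frac{3}{4\pi}\,\A F_\gamma,\qquad\qquad \Delta\le\frac34\,\A\,\Imax .
\end{equation}

\noindent{\em Proof.} Follow one lepton from its birth until its energy falls below $E_0$, and let $R$ be its distance from the source at that moment. Its outward crossings of the sphere of radius $r$ around the source, minus its inward crossings, number one if $R>r$ and zero if $R<r$. The steady net flow through the sphere, per injected lepton, is thus ${\rm Prob}(R>r)$. By symmetry the current is radial and uniform on the sphere, so
\begin{equation}\label{gauss}
\W={\rm Prob}(R>r)\,\n .
\end{equation}
Equation (\ref{master}) now gives (\ref{identity}) and the first bound. For the second, take $\uu=\Del/\Delta$, drop the hemisphere $\uu\cdot\n<0$, and use $\int_{\uu\cdot\n>0}\uu\cdot\n\,d\Omega=\pi$. \hfill$\square$

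\medskip
Three features of this result deserve mention:
\begin{enumerate}
\item It holds for any scattering law and any loss process, including ballistic motion near a source and discrete Klein--Nishina losses. The Sun may lie inside a clump. An isolated clump may be surrounded by a spherical zone of slow diffusion, like those seen around pulsars \cite{hawc}.
\item It cannot be improved. Fix a uniform isotropic medium in which $0<R<\infty$, a map $I_\gamma$, and any function $w$ between 0 and 1. Put a fraction $w(\n)$ of each line of sight at $r\to0$ and the rest at $r\to\infty$. By (\ref{gauss}), this reproduces (\ref{identity}) in the limit. In particular, a nearby point clump approaches the first bound in (\ref{iso}), and a nearby uniform half shell approaches the second.
\item It uses the steadiness of the source. A pulsar that was much brighter in the past is not constrained by its present photon flux. The dipole of such a burst depends on its distance and age \cite{maoshen,savchenko}.
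\end{enumerate}

\section{The Galactic halo and the ordered field}
The Galaxy is stratified and has a boundary, and its magnetic field makes diffusion anisotropic \cite{ahlers}. From here on I use the diffusion-loss equation, without convection or reacceleration. For a unit source at $\y$ it reads
\begin{equation}\label{transport}
-\nabla\cdot(\mathsf D\nabla N)-\partial_E(bN)=S(E)\,\delta^3(\x-\y),\qquad \int_{E_0}^\infty S\,dE=1 ,
\end{equation}
with $S\ge0$ and loss rate $b(\x,E)>0$. The density $N$ vanishes on the halo boundary and above the highest injection energy, and $\mathbf j=-\int_{E_0}^\infty\mathsf D\nabla N\,dE$. Unbounded halos are understood as limits of bounded ones.

The tool that replaces spherical symmetry is the classical method of images.

\medskip\noindent{\bf Mirror lemma.} {\em Let $\mathsf D=d(E)f(\x)$ be a scalar. Suppose that $f$, $b$ and the halo are invariant under the reflection $\x\to\x^*$ in the plane $\uu\cdot\x=0$, and that $\uu\cdot\y>0$. Then there is a function $U\ge0$ on the half of the halo with $\uu\cdot\x>0$, vanishing on its boundary, such that}
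\begin{equation}\label{mirror}
-\nabla\cdot(f\nabla U)\le\delta^3(\x-\y),\qquad \uu\cdot\W=2\pi r^2f(0)\,\partial_\uu U(0).
\end{equation}
{\em Hence $\uu\cdot\W$ lies between zero and its value without losses or boundary.}

\medskip\noindent{\em Proof.} The difference $N_a(\x,E)=N(\x,E)-N(\x^*,E)$ solves (\ref{transport}) in the half halo and vanishes on its boundary. The equation is parabolic in $-E$, so $N_a\ge0$ by the maximum principle. Set $U=\int_{E_0}^\infty d(E)N_a\,dE$. Integrating (\ref{transport}) over energy gives
\[
-\nabla\cdot(f\nabla U)=\delta^3(\x-\y)-b(\x,E_0)N_a(\x,E_0)\le\delta^3(\x-\y).
\]
Also $\partial_\uu N_a=2\partial_\uu N$ at the origin, which gives the formula for $\uu\cdot\W$. Finally, $0\le U\le U_0$ by the maximum principle, where $U_0$ solves the problem with equality in the whole half space. Both functions vanish on the mirror, so their normal derivatives there are ordered in the same way. \hfill$\square$

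\medskip
Now take a halo $|z|<L\le\infty$ with the Sun in its midplane, losses $b(|z|,E)$, and
\begin{equation}\label{halo}
\mathsf D=d(E)\,f(z)\,\mathsf M .
\end{equation}
Here $\mathsf M$ is a constant symmetric positive matrix with $\det\mathsf M=1$ and with $z$ as a principal axis, and $\sqrt f$ is even and convex. This includes constant $f$ and the profile $e^{|z|/z_t}$ used in Ref.~\cite{fermianiso}. In a uniform unbounded medium the $z$ axis can be chosen freely, so $\mathsf M$ is then unrestricted.

\medskip\noindent{\bf Result 2.} {\em Along the principal axes of $\mathsf M$,}
\begin{equation}\label{tensor}
W_i=w_i(\y)\,K(\n)\,n_i,\qquad 0\le w_i\le1,\qquad K(\n)=(\n\cdot\mathsf M^{-1}\n)^{-3/2}.
\end{equation}
{\em Therefore, for all $d$, $f$, $b$, $L$ and $\mathsf M$ as above,}
\begin{equation}\label{main}
\Delta\le\frac{3\A}{4\pi}\int K I_\gamma\,d\Omega,\qquad\qquad \boxed{\;\Delta\le\frac32\,\frac{Y_e}{Y_\gamma}\,\frac{\Imax}{\Phi}\;}
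\end{equation}
{\em and the constant $3/2$ is optimal.}

\medskip\noindent{\em Proof.} First let $\mathsf M=1$. Each coordinate plane is a mirror. Take $\uu$ along the $i$-th axis, with $\uu\cdot\y>0$; if $y_i=0$ then $W_i=0$ by symmetry. Put $V=\sqrt f\,U\ge0$. Then
\[
-\nabla^2V+\frac{\nabla^2\sqrt f}{\sqrt f}\,V=-\frac{\nabla\cdot(f\nabla U)}{\sqrt f}\le\frac{\delta^3(\x-\y)}{\sqrt{f(\y)}} .
\]
The second term on the left is non-negative by convexity, and can be dropped. Comparison with the half-space Coulomb potential gives
\[
0\le V\le\frac{1}{4\pi\sqrt{f(\y)}}\left(\frac1{|\x-\y|}-\frac1{|\x-\y^*|}\right).
\]
Taking normal derivatives at the origin and using (\ref{mirror}),
\[
0\le\uu\cdot\W\le\sqrt{f(0)/f(\y)}\;\uu\cdot\n\le\uu\cdot\n ,
\]
since an even convex function is smallest at zero. This is (\ref{tensor}) for $\mathsf M=1$.

For general $\mathsf M$, with eigenvalues $M_i$, set $x_i=\sqrt{M_i}\,x_i'$. This map has unit Jacobian, makes the diffusion isotropic and preserves the other hypotheses. The currents are related by $j_i=\sqrt{M_i}\,j_i'$. Thus $-j_i=w_i\,y_i/(4\pi|\y'|^3)$, with $|\y'|^{-3}=K/r^3$. This proves (\ref{tensor}), and the first bound follows from $|\W|\le K$.

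The ellipsoid $\x\cdot\mathsf M^{-1}\x\le1$ has volume $4\pi/3$, and this volume equals $\frac13\int K\,d\Omega$. Hence $\int K\,d\Omega=4\pi$. For any unit vector $\uu$, (\ref{tensor}) gives $\uu\cdot\W\le K\sum_i\max(u_in_i,0)$. Since $K$ is even in each $n_i$,
\[
\int K\sum_i\max(u_in_i,0)\,d\Omega=\frac12\int K\sum_i|u_i||n_i|\,d\Omega\le2\pi .
\]
Inserting this in (\ref{master}) gives the second bound.

For optimality, take a uniform unbounded medium with $D_\perp/D_\parallel=\epsilon$ about an axis $\uu$. With $\mu=\uu\cdot\n$, one has $K=\sqrt\epsilon\,[1-(1-\epsilon)\mu^2]^{-3/2}$. Spread the source uniformly on the half shell $\mu>0$. As its radius shrinks, $w_i\to1$ by (\ref{gauss}) in the primed coordinates, and
\begin{equation}\label{shell}
\Delta\to\frac32\,\A\Imax\int_0^1K\mu\,d\mu=\frac{3\,\A\Imax}{2(1+\sqrt\epsilon)} .
\end{equation}
Now let $\epsilon\to0$. \hfill$\square$

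\medskip
This settles the caveat about anisotropic diffusion for tensors of the form (\ref{halo}). A nearby point clump on our field line has $K=1/\epsilon$, so it can be fainter than (\ref{iso}) requires by the full factor $D_\parallel/D_\perp$. A limit based on flux alone does therefore fail. However, the field collects leptons only from a solid angle of order $\epsilon$, and the limit based on brightness loses just a factor of two. For pointlike clumps the first bound in (\ref{main}) is the useful one. Compact and diffuse emission can be bounded separately and the results added.

What if the degree of anisotropy changes with energy? The cost is only logarithmic for the component along the field, which dominates the observed dipole when $D_\perp\ll D_\parallel$ \cite{ahlers}.

\medskip\noindent{\bf Result 3.} {\em In a uniform unbounded medium with field direction $\uu$, suppose that $\epsilon_1\le D_\perp(E)/D_\parallel(E)\le\epsilon_2$ between $E_0$ and the highest injection energy. Then}
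\begin{equation}
|\uu\cdot\Del|\le\frac32\,\A\Imax\left(1+e^{-1}\ln\frac{\epsilon_2}{\epsilon_1}\right).
\end{equation}
{\em This also holds if $\mathsf D$ has an antisymmetric (Hall) part about $\uu$.}

\medskip\noindent{\em Proof.} A uniform Hall term drops out of (\ref{transport}) and carries no current along $\uu$. Let $\zeta=\uu\cdot\y$, and let $\rho$ be the transverse distance to the source. For injection at $E'$, the standard solution \cite{syrovatskii} is $N=g_1(\zeta,\tau)\,g_2(\rho,\sigma)/b(E)$, where
\[
g_k(x,t)=\frac{e^{-x^2/4t}}{(4\pi t)^{k/2}},\qquad \tau=\int_E^{E'}\frac{D_\parallel}{b}\,dE'',\qquad \sigma=\int_E^{E'}\frac{D_\perp}{b}\,dE''\in[\epsilon_1\tau,\epsilon_2\tau].
\]
Sources with $\zeta<0$ lower $\uu\cdot\Del$ and can be dropped. For $\zeta>0$, change variable from $E$ to $\tau$ to find
\[
-\uu\cdot\mathbf j\le H(\y)\equiv\int_0^\infty\frac{\zeta}{2\tau}\,g_1(\zeta,\tau)\,\hat g(\rho,\tau)\,d\tau,\qquad \hat g=\max_{\epsilon_1\tau\le\sigma\le\epsilon_2\tau}g_2(\rho,\sigma).
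\]
The maximum is at $\sigma=\rho^2/4$ if this lies in the interval, and at the nearer endpoint otherwise. The three ranges of $\rho$ contribute
\[
\int\hat g\,d^2\rho=(1-e^{-1})+e^{-1}\ln(\epsilon_2/\epsilon_1)+e^{-1}\equiv\Lambda .
\]
Since $\int_0^\infty(\zeta/2\tau)g_1\,d\tau=1/2$, the integral of $H$ over a plane of constant $\zeta$ is $\Lambda/2$. The function $H$ is homogeneous of degree $-2$, so $\uu\cdot\W\le4\pi H(\n)$. On that plane $d\Omega=\mu\,d^2\rho/r^2$, with $\mu=\uu\cdot\n\le1$, so $\int_{\mu>0}H(\n)\,d\Omega\le\Lambda/2$. Equation (\ref{master}) gives the bound on $\uu\cdot\Del$, and the same argument applies to $-\uu$. \hfill$\square$

\section{The Local Bubble}
The Sun sits in a cavity where diffusion may differ from the Galactic average. Can such a structure funnel leptons towards us? Take a spherical model centered on the Sun, with $\mathsf D=d(E)f(r)$ and any losses $b(r,E)$. Let $f$ be piecewise smooth, constant near $r=0$ and at large $r$, and bounded by $0<f_{\min}\le f\le f_{\max}$.

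\medskip\noindent{\bf Result 4.} {\em Equations (\ref{identity}) and (\ref{iso}) hold with the upper limits multiplied by}
\begin{equation}\label{bubble}
\left[f(0)/f_{\min}\right]^{2/3},
\end{equation}
{\em and the exponent $2/3$ is optimal. For two uniform zones the factor is below 3, whatever the contrast.}

\medskip\noindent{\em Proof.} By symmetry $\W=w\,\n$. Every plane through the Sun is a mirror, so $0\le w\le w_0$, where $w_0$ is the value without losses. Let $G$ be the Green's function of $-\nabla\cdot f\nabla$. As a function of $\y$, the quantity $f(0)\,\uu\cdot\nabla_\x G(0,\y)$ solves the homogeneous equation away from the origin, and has a dipole singularity there. It therefore equals $\psi(r)\,\uu\cdot\n/4\pi$, where
\[
(r^2f\psi')'=2f\psi,\qquad \psi(\infty)=0,\qquad w_0=r^2\psi,\qquad w_0(0)=1 .
\]
Set $s=\ln r$ and $P=-fr\psi'/\psi$, which is continuous across jumps of $f$. Then
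\begin{equation}\label{riccati}
\frac{dP}{ds}=\frac{(P-2f)(P+f)}{f},\qquad \frac{d\ln w_0}{ds}=-\frac{P-2f}{f}.
\end{equation}
At large $r$, $\psi\propto r^{-2}$ and $P=2f$. Integrating inwards, the first equation keeps $P$ within $[2f_{\min},2f_{\max}]$, so $\psi$ never vanishes. Near the origin $\psi=r^{-2}+Br$ for some constant $B$, and $P\to2f(0)$. Combining the two equations,
\[
\frac{d}{ds}\ln\left(w_0P^{2/3}\right)=-\frac{(P-2f)^2}{3fP}\le0 .
\]
Hence $w_0\le[2f(0)/P]^{2/3}\le[f(0)/f_{\min}]^{2/3}$.

For optimality, let $f$ be continuous, proportional to $r^{-\beta}$ for $r_1<r<r_2$ with $\beta>0$, and constant elsewhere. In this range $Z=P/f$ obeys $dZ/ds=(Z-2)(Z+1)+\beta Z$. Going inwards from $Z(r_2)=2$, it relaxes exponentially in $s$ to the positive root $Z_\beta=2-2\beta/3+O(\beta^2)$. Inside $r_1$ it relaxes back to 2. By (\ref{riccati}),
\[
\ln w_0(r_2)=(2-Z_\beta)\ln(r_2/r_1)+O(1)\qquad\text{as } r_2/r_1\to\infty .
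\]
The contrast is $(r_2/r_1)^\beta$, so the exponent is $(2-Z_\beta)/\beta$, which tends to $2/3$ as $\beta\to0$. Shrinking all radii together makes the losses negligible, and then $w\to w_0$.

For two zones, match $\psi=r^{-2}+Br$ inside to $\psi=Cr^{-2}$ outside. Continuity of $\psi$ and $f\psi'$ gives $C=3f_{\rm in}/(f_{\rm in}+2f_{\rm out})<3$, the familiar factor for a conducting sphere. Everywhere $w_0$ lies between 1 and $C$. \hfill$\square$

\medskip
A bubble in which diffusion is slowest at the Sun thus costs nothing, and a tenfold contrast costs at most a factor of 4.7. On the other hand, the power-law example makes $w$ arbitrarily large. No bound of the form (\ref{iso}) or (\ref{main}) can hold with a universal constant in all inhomogeneous media.

\section{The motion of clumps}
A clump can travel a few hundred parsecs while its leptons cool, which changes the dipole \cite{regis}. Consider uniform isotropic diffusion, and sources of constant luminosity with constant velocities of magnitude at most $v\ll c$. Let $t_0$ be the longest cooling time down to $E_0$, and let $D_0$ be the smallest diffusion coefficient above $E_0$.

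\medskip\noindent{\bf Result 5.} {\em With $\eta=\frac12v\sqrt{t_0/D_0}$,}
\begin{equation}
\Delta\le\frac{3}{4\pi}\,\A F_\gamma\left(1.05+1.37\,\eta+0.49\,\eta^2\right).
\end{equation}

\noindent{\em Proof.} A lepton of age $t$ has $\tau=\int D\,dt\ge D_0t$. It was injected at a distance $r'$ from the Sun, which differs from the present distance $r$ of the source by at most $vt\le2\eta\sqrt\tau$. Its contribution to $|\mathbf j|$ is at most $|\nabla g_3(r',\tau)|\,d\tau$. With $\xi=r/2\sqrt\tau$ and $h(\xi)=\xi e^{-\xi^2}$, this gives
\[
|\W|\le\frac4{\sqrt\pi}\int_0^\infty\xi\max_{|\xi'-\xi|\le\eta}h(\xi')\,d\xi .
\]
The function $h$ peaks at $\xi_0=1/\sqrt2$. Bound the maximum by $h(\xi_0)$ for $\xi<\xi_0+\eta$, and by $h(\xi-\eta)$ beyond. Then
\[
|\W|\le\frac4{\sqrt\pi}\left[\frac{h(\xi_0)}2(\xi_0+\eta)^2+\int_{\xi_0}^\infty(\xi+\eta)\,h(\xi)\,d\xi\right]\simeq1.044+1.369\,\eta+0.484\,\eta^2 .
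\]
Insert this in (\ref{master}). \hfill$\square$

\medskip
As an illustration, take $v=300$ km/s. The values $t_0=10^{14}$ s and $D_0=1.5\times10^{29}$ cm$^2$/s, typical of $E_0=100$ GeV, give a factor of 1.7. The values $t_0=6\times10^{14}$ s and $D_0=7\times10^{28}$ cm$^2$/s, typical of 16 GeV, give 3.9.

\section{The high-energy positron data}
The only input from particle physics is $Y_e/Y_\gamma$. For annihilation of particles of mass $m$ to a lepton pair, the lowest-order bremsstrahlung spectrum is \cite{bbb}
\begin{equation}
\frac{dN_\gamma}{dx}=\frac\alpha\pi\,\frac{1+(1-x)^2}{x}\left[\ln\frac{4m^2(1-x)}{m_\ell^2}-1\right],\qquad x=\frac{E_\gamma}{m}.
\end{equation}
For decay, replace $m$ by $m/2$. I use the band 0.1--1 TeV. For $m=1$ TeV the integral is
\[
Y_\gamma=\frac\alpha\pi\left[3.30\left(\ln\frac{4m^2}{m_\ell^2}-1\right)-1.85\right],
\]
which is 0.22 for $e^+e^-$ and 0.14 for $\mu^+\mu^-$. At fixed $E_\gamma$ the spectrum $dN_\gamma/dE_\gamma$ grows with $m$, so these are lower limits for all $m\ge1$ TeV. In both channels $Y_e\le1$ for each charge.

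Integrating the published spectral fits gives $\Phi\simeq2.5\times10^{-6}$ for positrons above 16 GeV \cite{ams}, and $\Phi\simeq7.7\times10^{-7}$ for $e^++e^-$ above 100 GeV \cite{dampe}, in units of cm$^{-2}$s$^{-1}$sr$^{-1}$. As a reference brightness I take the isotropic gamma-ray background. Its fit \cite{igrb} has index 2.32, an exponential cutoff at 279 GeV and intensity $7.2\times10^{-6}$ above 100 MeV, and so gives $I_0\simeq4\times10^{-10}$ in the band, in the same units. For the $e^+e^-$ channel, (\ref{main}) becomes
\begin{align}
\Delta(e^+,\,>16\ {\rm GeV})&\le1.1\times10^{-3}\;\Imax/I_0,\label{num1}\\
\Delta(e^++e^-,\,>100\ {\rm GeV})&\le7.1\times10^{-3}\;\Imax/I_0 .\label{num2}
\end{align}
These limits are halved for uniform isotropic transport, and are larger by a factor of 1.6 for muons.

AMS-02 finds $\Delta<1.5\%$ for positrons above 16 GeV, at 95\% confidence \cite{amsaniso}. By (\ref{num1}), steady dark matter could reach this level only by being about fourteen times brighter than the isotropic background somewhere in the sky. For isotropic transport, the same positron sample also requires
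\begin{equation}
F_\gamma\ge2.3\times10^{-8}\ {\rm cm^{-2}\,s^{-1}}\left(\frac{\Delta}{1\%}\right),
\end{equation}
however the emission is spread. At $\Delta=1\%$ this is more than four times the isotropic background summed over the whole sky.

The total lepton flux is a different matter. The Fermi-LAT limits range from $3\times10^{-3}$ to $3\times10^{-2}$ in bins between 42 GeV and 2 TeV \cite{fermianiso}, and are comparable to (\ref{num2}) with $\Imax=I_0$. By (\ref{shell}) with $\epsilon=1$, a nearby half shell of 1 TeV dark matter with brightness $I_0$ gives $\Delta\simeq3.5\times10^{-3}$ and contains no point source. Point-source searches alone therefore cannot exclude a dark matter origin for such a dipole. Limits on diffuse emission are needed as well.

I stress that $I_0$ is a reference value and not a measured limit on $\Imax$. The sky is much brighter along the Galactic plane, and an exclusion at a stated confidence level requires inserting an upper-limit map into (\ref{identity}) or (\ref{main}). I have not done that analysis. Models with light mediators have smaller $Y_\gamma$, and must use their own yields. Mediators that travel Galactic distances are not covered. Results 3--5 each relax one assumption, and I do not claim that their factors combine.

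\section{Conclusions}
The anisotropy test of the positron excess can be stated without a model of the dark matter halo:
\begin{itemize}
\item For uniform isotropic transport, the dipoles that steady dark matter can produce are, up to limiting cases, exactly the weighted gamma-ray dipoles of Eq.~(\ref{identity});
\item With anisotropic diffusion, a finite halo and stratification of the form (\ref{halo}), the dipole is at most $\frac32(Y_e/Y_\gamma)\Imax/\Phi$, and the constant is optimal;
\item Energy-dependent anisotropy and clump motion cost explicit, moderate factors;
\item A spherical bubble costs at most the $2/3$ power of its diffusion contrast, and profiles that approach this exponent show that some assumption on the medium is unavoidable.
\end{itemize}
If a future experiment detects a lepton dipole, these inequalities say how many gamma rays must accompany it for dark matter to be the cause, and from which directions. Within the transport models treated here, the absence of those photons would show that the dipole has another origin.

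\end{document}
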